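\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{A short construction of Bredon chains for algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Symonds's theorem that one bounded complex of projective coefficient systems computes the $\ell$-adic cohomology of all the fixed loci of a finite group acting on a variety.
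\end{abstract}

\maketitle

\section{Introduction}

Jeremy Rickard proved in \cite{rickard} that, when a finite group $G$ acts on a variety $X$, the compactly supported cohomology of $X$ is computed by a bounded complex of $\ell$-permutation modules. Peter Symonds \cite[Theorem 3.2]{symonds} refined this to a complex $C[X^?]$ of projective coefficient systems whose value at $H$ computes the cohomology of $X^H$. This allowed him to carry Peter May's form of Smith Theory \cite{may} over to varieties. His proof has three stages. It invokes Rickard's general theorem lifting $R\Gamma_c$ to the homotopy category over an Artin algebra. It then assembles the complexes over the rings $\Z/\ell^n$ into one over $\Z_\ell$. Finally it identifies the value at $H$, using an auxiliary functor and two changes of group. For Rickard's complex there is also a construction from the Godement resolution, due to Rapha\"el Rouquier \cite{rouquier}, which is analysed in \cite[\S1.2]{dr} by stratifying $X$ and reducing to free actions.

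We prove Symonds's theorem (Theorem \ref{main} below) without any of these steps. We take the cochains of the fixed loci with coefficients in $\mathbb Q_\ell/\Z_\ell$, dualize, and let $C[X^?]$ be a minimal projective resolution. It is then defined over $\Z_\ell$ from the start, and its values are built in. What remains is to bound it and to find its terms. Both are read off from a single formula: the maps from its $i$th term to a simple coefficient system form the $i$th cohomology group of a constructible sheaf on $X/G$.

The idea of using a sheaf on $X/G$ with injective stalks is Symonds's, and our sheaf is a divisible version of his. Bounding a resolution by cohomological dimension is the method of Grothendieck and Deligne for proving that $R\Gamma_c$ is perfect (\cite[Rapport, \S4]{sga45}, \cite[Proposition 3.5]{dl}); we adapt the method, but do not use those results. Descriptions of Bredon cohomology by sheaves on the orbit space are known in topology \cite{honkasalo}.

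\section{Coefficient systems}

Fix a finite group $G$ and a prime $\ell$, and put $R=\Z_\ell$ and $T=\mathbb Q_\ell/\Z_\ell$. For an $R$-module $M$ write
\[
M^*=\Hom_R(M,R),\qquad M^\vee=\Hom_R(M,T),
\]
and let $M[\ell^n]$ be the kernel of multiplication by $\ell^n$. The functor $(-)^\vee$ is exact. If $M$ is torsion and $M[\ell]$ is finite, then $M$ is the sum of a finite group and finitely many copies of $T$. In that case $M^\vee$ is finitely generated and $M\to M^{\vee\vee}$ is an isomorphism.

The orbit category has as objects the $G$-sets $G/H$ and as morphisms the $G$-maps. In the terminology of \cite{symonds}, contravariant functors from it to $R$-modules are \emph{coefficient systems} and covariant ones are \emph{efficient systems}. The value of $L$ at $G/H$ is written $L(H)$. Let $A$ be the $R$-algebra with the morphisms as basis, the product being composition when this is defined and zero otherwise. Then $L\mapsto\bigoplus_H L(H)$ identifies coefficient systems with right $A$-modules and efficient systems with left $A$-modules. The functor $(-)^\vee$ exchanges the two kinds, and
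\begin{equation}\label{adj}
\Hom_A(L,M^\vee)\cong (L\otimes_A M)^\vee\cong\Hom_A(M,L^\vee).
\end{equation}
In particular $L^\vee$ is injective whenever $L$ is projective.

\begin{examples}
(1) A finite $G$-set $\Omega$ gives a coefficient system $R[\Omega^?]\colon H\mapsto R[\Omega^H]$. Yoneda's lemma says that $\Hom_A(R[G/H^?],L)\cong L(H)$, so these systems are projective.

(2) An $RG$-module $W$ gives a coefficient system $W^?\colon H\mapsto W^H$. It has a subsystem $W_0$, equal to $W$ at the trivial subgroup and to zero at all the others.
\end{examples}

Being finite over $\Z_\ell$, the algebra $A$ is noetherian and semiperfect \cite[\S\S23--24]{lam}. So each simple coefficient system $V$ is finite and has a projective cover $P_V$. Each finitely generated projective $L$ is a finite sum of such covers, and $P_V$ occurs in it if and only if $\Hom_A(L,V)\ne0$. We call a complex $C$ of finitely generated projectives \emph{minimal} if $\Hom_A(C,V)$ has zero differential for every simple $V$. The following is standard.

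\begin{lemma}\label{min}
Let $D$ be a chain complex of coefficient systems in degrees $\ge0$, with each $H_i(D)$ finitely generated. Then there is a quasi-isomorphism $C\to D$ with $C$ minimal and in degrees $\ge 0$.
\end{lemma}

\begin{proof}
Since $A$ is noetherian, $D$ has a resolution $(C,\partial)$ by finitely generated projectives in degrees $\ge0$. Suppose that some composite $C_{i+1}\to C_i\to V$ is non-zero, with $V$ simple. Lift the second map to $u\colon C_i\to P_V$. Then $u\partial$ is onto, so $(u\partial,u)$ maps $C$ onto the exact complex $P_V\xrightarrow{=}P_V$. Replace $C$ by the kernel, which is another such resolution and has smaller $R$-rank in degree $i$. Do this as often as possible for $i=0,1,\dots$ in turn. Each term changes only finitely many times.
\end{proof}

\section{Varieties}

Let $X$ be a separated scheme of finite type and dimension $d$ over an algebraically closed field $k$. As in \cite{symonds}, we suppose that $G$ acts on $X$ and that there is a quotient variety $\rho\colon X\to Y=X/G$. Thus $\rho$ is finite, and the set $X_y$ of geometric points above a geometric point $y$ of $Y$ is one $G$-orbit. We write $G_x$ for the stabilizer of $x$.

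Fix a compactification $j\colon Y\to\bar Y$, so that $R\Gamma_c(Y,-)=R\Gamma(\bar Y,j_!-)$ on torsion \'etale sheaves. We use three basic facts about such sheaves \cite[VII, VIII, X, XIV, XVII]{sga4}. They hold whatever the characteristic of $k$.
\begin{enumerate}
\item[(a)] If $f\colon Z\to Y$ is finite, then the stalk of $f_*\mathcal G$ at $y$ is the sum of the stalks of $\mathcal G$ above $y$, and $R\Gamma_c(Y,f_*\mathcal G)\cong R\Gamma_c(Z,\mathcal G)$.
\item[(b)] $H^i_c(Y,-)$ commutes with filtered direct limits.
\item[(c)] If $\mathcal G$ is a constructible sheaf of finite abelian groups, then $H^i_c(Y,\mathcal G)$ is finite, and it is zero for $i>2d$.
\end{enumerate}

For $H\le G$ put
\[
\cF(H)=(\rho|_{X^H})_*T .
\]
A $G$-map $G/K\to G/H$, sending $K$ to $gH$, gives a morphism $X^H\to X^K$, $x\mapsto gx$, over $Y$. Pulling back locally constant functions gives $\cF(K)\to\cF(H)$. So $\cF$ is a sheaf of efficient systems, that is, of left $A$-modules. By (a) its stalks are
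\begin{equation}\label{stalk}
\cF_y=R[X_y^?]^\vee ,
\end{equation}
and these are injective $A$-modules.

Choose a resolution $j_!\cF\to\cI$ by injective sheaves of $A$-modules and set
\[
E=\Gamma(\bar Y,\cI)=R\Gamma_c(Y,\cF).
\]
The sheaf $\cF$ is the union of the constructible sheaves $\cF[\ell^n]=\bigoplus_H(\rho|_{X^H})_*\Z/\ell^n$, so $H^i(E)$ is torsion by (b). Multiplication by $\ell$ is surjective on $\cF$, so $H^i(E)[\ell]$ is a quotient of $H^i_c(Y,\cF[\ell])$, which is finite by (c). Hence $E^\vee$ has finitely generated homology, and $E\to E^{\vee\vee}$ is a quasi-isomorphism.

Define $C=C[X^?]$ to be a minimal resolution of $E^\vee$, as in Lemma \ref{min}. Dualizing $C\to E^\vee$ gives a quasi-isomorphism
\begin{equation}\label{qis}
E\longrightarrow C^\vee .
\end{equation}

\begin{theorem}[Symonds]\label{main}
The complex $C=C[X^?]$ has the following properties.
\begin{enumerate}
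\item[(i)] It is zero outside degrees $0,\dots,2d$. Its terms lie in $\add\{R[G/G_x^?]:x\in X(k)\}$, that is, they are summands of finite sums of these systems.
\item[(ii)] For every $H\le G$ and $n\ge1$,
\[
C(H)^*\cong R\Gamma_c(X^H,\Z_\ell),\qquad
\Hom_R(C(H),\Z/\ell^n)\cong R\Gamma_c(X^H,\Z/\ell^n),
\]
compatibly with restriction and conjugation.
\item[(iii)] As an object of the homotopy category, it is independent of the choices made and functorial for finite equivariant morphisms.
\end{enumerate}
\end{theorem}

Here, as usual, $R\Gamma_c(-,\Z_\ell)$ means $R\varprojlim_n R\Gamma_c(-,\Z/\ell^n)$.

Before proving the theorem we compute the Bredon cohomology
\[
H^i_G(X,L)=H^i(\Hom_A(C,L))
\]
for a finite coefficient system $L$. For a left $A$-module $M$ and a sheaf of $A$-modules $\mathcal G$, let $\sHom_A(M,\mathcal G)$ be the sheaf $U\mapsto\Hom_A(M,\Gamma(U,\mathcal G))$. If $M$ is finitely generated, a finite presentation exhibits this sheaf as the kernel of a map $\mathcal G^r\to\mathcal G^s$. Its formation therefore commutes with taking stalks and with $j_!$. Put
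\[
\widetilde L=\sHom_A(L^\vee,\cF).
\]
If $\ell^nL=0$ we may replace $\cF$ by $\cF[\ell^n]$ here, so $\widetilde L$ is constructible. By \eqref{adj} and \eqref{stalk},
\begin{equation}\label{stalkL}
\widetilde L_y\cong\Hom_A(R[X_y^?],L)\cong L(G_x)\qquad(x\in X_y).
\end{equation}

\begin{proposition}\label{key}
$H^i_G(X,L)\cong H^i_c(Y,\widetilde L)$ for every finite coefficient system $L$.
\end{proposition}

\begin{proof}
Let $Q\to L^\vee$ be a resolution by finitely generated free $A$-modules. Consider the maps of (total) complexes of sheaves
\[
j_!\widetilde L=\sHom_A(L^\vee,j_!\cF)\longrightarrow\sHom_A(Q,j_!\cF)\longrightarrow\sHom_A(Q,\cI).
\]
Both are quasi-isomorphisms on stalks: the first because the stalks of $j_!\cF$ are injective, the second because $Q$ is free. The last complex is bounded below, and each of its terms is a finite sum of terms of $\cI$, hence acyclic for $\Gamma(\bar Y,-)$. Its complex of global sections, $\Hom_A(Q,E)$, therefore computes $H^*_c(Y,\widetilde L)$.

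On the other hand, \eqref{qis}, the injectivity of the terms of $C^\vee$, and \eqref{adj} give in turn
\[
\Hom_A(Q,E)\simeq\Hom_A(Q,C^\vee)\simeq\Hom_A(L^\vee,C^\vee)\cong\Hom_A(C,L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $V$ be simple. Since $C$ is minimal, Proposition \ref{key} reads
\begin{equation}\label{terms}
\Hom_A(C_i,V)\cong H^i_c(Y,\widetilde V).
\end{equation}
Suppose that $P_V$ occurs in $C_i$, so that this group is non-zero. Then $i\le2d$ by (c). Also $\widetilde V$ is a non-zero constructible sheaf, so it has a non-zero stalk at some $k$-point. By \eqref{stalkL} there is an $x\in X(k)$ with $\Hom_A(R[G/G_x^?],V)\ne0$, and then $P_V$ is a summand of $R[G/G_x^?]$.

(ii) The sections of an injective sheaf over any \'etale open form an injective $A$-module, and injective $A$-modules are divisible because $A$ is torsion-free. So $j_!\cF\to\cI$ and \eqref{qis} are quasi-isomorphisms between complexes on which multiplication by $\ell^n$ is surjective. By the five lemma they restrict to quasi-isomorphisms on the kernels of $\ell^n$. As $\cI[\ell^n]$ consists of injective sheaves of $A/\ell^n$-modules, we obtain quasi-isomorphisms of complexes of efficient systems
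\begin{equation}\label{modn}
R\Gamma_c(Y,\cF[\ell^n])=E[\ell^n]\longrightarrow C^\vee[\ell^n]=\Hom_R(C,\Z/\ell^n).
\end{equation}
By (a), the value of the left side at $H$ is $R\Gamma_c(X^H,\Z/\ell^n)$. The maps \eqref{modn} commute with multiplication by $\ell$, which corresponds to the reduction $\Z/\ell^{n+1}\to\Z/\ell^n$. Since $C$ is $R$-free, the transition maps on the right are surjective. The derived limit is therefore the ordinary limit, which is $C^*$.

(iii) The complex $E=R\Gamma_c(Y,\cF)$ is well defined in the derived category of $A$-modules. A finite equivariant morphism $X'\to X$ induces a finite morphism $f\colon Y'\to Y$ of the quotients and a pull-back map $\cF\to f_*\cF'$, hence a map $E\to E'$, compatibly with composition. Dualizing and taking a projective resolution is a functor to the homotopy category.
\end{proof}

\begin{remark}
Taking $H=1$ shows that $R\Gamma_c(X,\Z_\ell)$ is represented by a bounded complex in $\add\{R[G/G_x]:x\in X(k)\}$. So the existence of Rickard's complex is now a consequence of the theorem.
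\end{remark}

\begin{remark}
Our complex is homotopy equivalent to the complex $C'$ constructed in \cite{symonds}. The sheaf used there is associated to $U\mapsto R[\pi_0(\rho^{-1}U)^?]^\vee[\ell^n]$. (We read $U$ as \'etale over $Y$ and $\rho^{-1}U$ as $U\times_YX$, so that the value at $1$ is $\rho_*\Z/\ell^n$, as \cite[Lemma 3.4]{symonds} requires.) A component that meets the $H$-fixed locus is $H$-stable, so restriction of functions maps this sheaf to $\cF[\ell^n]$. This map is an isomorphism on stalks, because a finite scheme over a strictly henselian local ring has one component for each point of its closed fibre.

By \eqref{modn}, the bounded complexes of projectives $C/\ell^n$ and $C'/\ell^n$ thus have isomorphic duals in the derived category, so they are homotopy equivalent. The chain maps $C/\ell^n\to C'/\ell^n$ that are homotopy equivalences form an inverse system of non-empty finite sets. A point of its limit is a map $C\to C'$ whose cone is exact modulo $\ell$. The cone is then exact by Nakayama's lemma, and hence contractible.
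\end{remark}

\section{Smith Theory}

We finish by deducing the main application in \cite{symonds}, its Theorem 4.2, so that this too is independent of Rickard's theorem. The argument with a short exact sequence of coefficient systems is May's \cite{may}. For groups of prime order, Serre \cite[\S8]{serre} gives a related argument directly with sheaves on $X/G$.

Let $\ell=p$ and let $G=P$ be a non-trivial $p$-group. Write $SX=\bigcup_{H\ne1}X^H$ and $U=(X\smallsetminus SX)/P$, and set
\[
a_q=\dim H^q_c(U,\Fp),\quad b_q=\dim H^q_c(X,\Fp),\quad c_q=\dim H^q_c(SX,\Fp).
\]
Euler characteristics are also taken with coefficients in $\Fp$. Put $M=(\Fp P)^?$ and $N=M/(\Fp P)_0$.

\begin{lemma}\label{ident}
For $L=(\Fp)_0$, $M$ and $N$, the dimension of $H^q_P(X,L)$ is $a_q$, $b_q$ and $c_q$ respectively.
\end{lemma}

\begin{proof}
The efficient system $M^\vee$ is $H\mapsto\Fp[P/H]$, the reduction modulo $p$ of the system that represents evaluation at $1$. So $\widetilde M=\cF(1)[p]=\rho_*\Fp$. By \eqref{stalkL}, the functor $L\mapsto\widetilde L$ is exact and takes the subsystem $(\Fp P)_0$ to the extension by zero of $(\rho_*\Fp)|_U$. Passing to the quotient gives $\widetilde N=(\rho|_{SX})_*\Fp$. Passing instead to invariants under right multiplication by $P$ shows that $(\Fp)_0$ goes to the extension by zero of the constant sheaf $\Fp$ on $U$. Now apply Proposition \ref{key} and (a).
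\end{proof}

\begin{theorem}[Floyd, May, Symonds]\label{floyd}
Let $m=1$ if $|P|=p$, and $m=|P|-1$ otherwise. For all $q,r\ge0$,
\[
a_q+\sum_{i=0}^r m^ic_{q+i}\le\sum_{i=0}^r m^ib_{q+i}+m^{r+1}a_{q+r+1},
\]
and the last term vanishes once $q+r\ge2d$. Moreover $\chi_c(X)=\chi_c(SX)+|P|\,\chi_c(U)$.
\end{theorem}

\begin{proof}
Let $I\subset\Fp P$ be the augmentation ideal. It contains $(\Fp P)^H$ for every $H\ne1$, so there is an exact sequence
\begin{equation}\label{ses}
0\longrightarrow I_0\longrightarrow M\longrightarrow(\Fp)_0\oplus N\longrightarrow0 .
\end{equation}
The system $I_0$ has $|P|-1$ composition factors, each isomorphic to $(\Fp)_0$. With Lemma \ref{ident} this gives the formula for $\chi_c$. The long exact sequence also gives
\[
a_q+c_q\le b_q+\dim\im\delta,
\]
where $\delta$ is the connecting map into $H^{q+1}_P(X,I_0)$. Now $\im\delta$ is a subquotient of $W=\Hom_A(C_{q+1},I_0)$. By minimality $\Hom_A(C_{q+1},(\Fp)_0)$ has dimension $a_{q+1}$, so $\dim W=(|P|-1)a_{q+1}$.

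Suppose that $P=\langle g\rangle$ has order $p$. Multiplication by $t=g-1$ is a nilpotent endomorphism of \eqref{ses}. It is zero on the right-hand term, and its kernel on $I_0$ is $(\Fp)_0$. So $t$ has $a_{q+1}$ Jordan blocks on $W$. As $\Fp[t]$ is a principal ideal domain, every subquotient of the $\Fp[t]$-module $W$ can be generated by $a_{q+1}$ elements. Since $t$ kills $\im\delta$, we get $\dim\im\delta\le a_{q+1}$.

In both cases $a_q+c_q\le b_q+ma_{q+1}$. Multiply this inequality in degree $q+i$ by $m^i$ and sum over $0\le i\le r$.
\end{proof}

\begin{remark}
For $|P|=p$ odd, the inequality with $m=1$ is stated in \cite{symonds} under a parity condition on $r$. The minimality of $C$ makes that condition unnecessary.
\end{remark}

\begin{corollary}
If $H^*_c(X,\Fp)$ has total dimension one, then so does $H^*_c(X^P,\Fp)$. For odd $p$ the two non-zero groups lie in degrees of the same parity.
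\end{corollary}

\begin{proof}
Taking fixed points successively along a central series reduces us to $|P|=p$, when $SX=X^P$. Theorem \ref{floyd} then gives $\sum_i c_i\le1$ and $\chi_c(X^P)\equiv\chi_c(X)=\pm1\pmod p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{sga4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Lecture Notes in Math. 269, 270, 305, Springer (1972--73).

\bibitem{sga45} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer (1977).

\bibitem{dl} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976) 103--161.

\bibitem{dr} O. Dudas, R. Rouquier, \emph{Coxeter orbits and Brauer trees III}, J. Amer. Math. Soc. 27 (2014) 1117--1145; section numbers as in arXiv:1204.1606.

\bibitem{honkasalo} H. Honkasalo, \emph{Equivariant Alexander--Spanier cohomology for actions of compact Lie groups}, Math. Scand. 67 (1990) 23--34.

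\bibitem{lam} T. Y. Lam, \emph{A first course in noncommutative rings}, Graduate Texts in Math. 131, Springer (1991).

\bibitem{may} J. P. May, \emph{A generalization of Smith theory}, Proc. Amer. Math. Soc. 101 (1987) 728--730.

\bibitem{rickard} J. Rickard, \emph{Finite group actions and \'etale cohomology}, Publ. Math. IH\'ES 80 (1994) 81--94.

\bibitem{rouquier} R. Rouquier, \emph{Complexes de cha\^ines \'etales et courbes de Deligne--Lusztig}, J. Algebra 257 (2002) 482--508.

\bibitem{serre} J.-P. Serre, \emph{How to use finite fields for problems concerning infinite fields}, Contemp. Math. 487 (2009) 183--193; arXiv:0903.0517.

\bibitem{symonds} P. Symonds, \emph{Smith Theory for algebraic varieties}, Algebr. Geom. Topol. 4 (2004) 121--131.

\end{thebibliography}

\end{document}
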